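\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
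\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Stk}{\mathbf{Stk}'}
\newcommand{\Et}{\mathbf{Et}}
\newcommand{\qc}{{\rm qc}}
\newcommand{\red}{{\rm red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Krdim}{Kr\,dim}
\DeclareMathOperator{\bldim}{bl\,dim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Negative $K$-theory of stacks without cdh-descent]{Vanishing of the negative $K$-theory of stacks without cdh-descent}
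\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Negative $K$-theory, Weibel's conjecture, Algebraic stacks}
\subjclass[2020]{Primary 19D35; Secondary 14D23}

\begin{abstract}
We give a short proof of the vanishing theorem of Hoyois and Krishna for the
negative $K$-theory of algebraic stacks. It uses no descent theorem for
blow-ups, no motivic homotopy theory and no derived algebraic geometry.
A Koszul complex shows that the $K$-theory of a stack injects into that of a
thickened union of a blow-up and a projective bundle over its center, and
classical excision applies to this union. The argument proves that the integral
groups $K_i(\sX)$ vanish below minus the Krull dimension of $\sX$, and
it does not require $\sX$ to have the resolution property or finite inertia.
\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

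Weibel asked in \cite{Weibel-1} whether the negative $K$-groups of Bass
\cite{Bass} vanish in degrees below $-d$ for a Noetherian ring of dimension $d$.
The question extends to schemes through the work of Thomason and Trobaugh
\cite{TT}. It was answered for varieties in characteristic zero by Corti\~nas,
Haesemeyer, Schlichting and Weibel \cite{CHSW}. Kerz and Strunk \cite{KS}
observed that a negative $K$-class can be killed by a blow-up, and deduced the
analogous vanishing for homotopy $K$-theory $KH$ from cdh-descent. Kerz, Strunk
and Tamme \cite{KST} then settled the question by proving pro-cdh-descent for
$K$-theory.

Hoyois and Krishna \cite{HK} carried the theorem of Kerz and Strunk over to a
large class of Artin stacks. For this they proved cdh-descent for the
$KH$-theory of stacks, starting from equivariant motivic homotopy theory
\cite{Hoyois}. A more direct route to this descent theorem is now available. It
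combines Khan's formula for derived blow-ups \cite{Khan} with the invariance of
$KH$ under derived thickenings \cite{ES,KhR}. Bachmann, Khan, Ravi and Sosnilo
\cite{BKRS} proved pro-cdh-descent for the stacks of this class that have affine
diagonal, again with derived blow-ups. They obtained integral vanishing in terms
of the covering dimension, which is an upper bound for the dimension used in
\cite{HK}.

In each of these proofs most of the work goes into a descent theorem for
blow-ups. In this paper we show that the vanishing theorem does not need one.

\subsection{The vanishing theorem}

An affine algebraic group over a field is {\sl nice} if it is an extension of a
finite linearly reductive group scheme by a group of multiplicative type. As in
\cite{HK}, we write $\Stk$ for the category of quasi-compact and quasi-separated
algebraic stacks which have
\begin{itemize}
\item separated diagonal and finite linearly reductive stabilizers, or
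\item affine diagonal and nice stabilizers.
\end{itemize}
The Krull dimension $\Krdim(\sX)$ is that of the topological space $|\sX|$.

\begin{thm}[See Corollaries~\ref{cor:K} and~\ref{cor:KH}]\label{thm:Main-1}
Let $\sX\in\Stk$ be Noetherian, and let $d$ be an integer with
$\Krdim(\sX)\le d$. Then $K_i(\sX\times\A^l)=0$ for all $i<-d$ and $l\ge0$.
Consequently, for $i<-d$ and every integer $n$,
\[
KH_i(\sX)=0,\qquad K_i(\sX)[1/n]=0,\qquad K_i(\sX,\Z/n)=0.
\]
\end{thm}

The Krull dimension is at most the blow-up dimension of \cite{HK} (see
Remark~\ref{rem:bldim}), so Theorem~\ref{thm:Main-1} contains all three parts of
\cite[Theorem~1.1]{HK}. The hypothesis made there that $\sX$ has the resolution
property or finite inertia is not needed, and neither are the hypotheses on $n$.

\subsection{A substitute for cdh-descent}

We neither use nor reprove the descent theorem \cite[Theorem~1.2]{HK}. Its place
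is taken by the following statement, whose proof fits on a page.

\begin{thm}[See Theorem~\ref{thm:split}]\label{thm:Main-2}
Let $\sX$ be a Noetherian stack with the resolution property, let
$\sZ\subset\sX$ be a closed substack, and let $\sX'=\Bl_\sZ(\sX)_\red$. Then
$\sX'$ embeds as a closed substack in a projective $\sX$-stack $\sW$ such that
$|\sW|\setminus|\sX'|$ lies over $|\sZ|$ and $K(\sX)\to K(\sW)$ has a
retraction.
\end{thm}

Here is how it is used. Given a negative $K$-class on $\sX$, choose $\sZ$ so
that the class dies on $\sX'$. By induction it also dies on every thickening of
$\sZ$. Thus $\sW$ is covered by two closed substacks on which the class
vanishes, and they meet in a nowhere dense substack of $\sX'$. In the degrees
that concern us, the Mayer--Vietoris sequence for such a covering follows from
the excision theorem of Milnor and Bass for rings. So the class vanishes on
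$\sW$, and hence on $\sX$.

From the theory of stacks we take two foundational results, both also used in
\cite{HK}: the local structure theorem of \cite{AHHR} and the compact generation
theorem of \cite{HR-2}. From $K$-theory we take its formal properties, the
fundamental theorem of Bass, and excision and nil-invariance for rings in
non-positive degrees. We do not need Rydh's flatification theorem for stacks or
coarse moduli spaces, and we quote no result of \cite{HK}.

Several of the ideas come from earlier work. The Koszul complex in
\S\ref{sec:split} is the structure complex of a derived blow-up in the sense of
\cite{KST,Khan}, and the comparison of its support with the ordinary blow-up by
means of excision also comes from those papers. What is new, to our knowledge,
is to use this complex only as a retraction defined on an ordinary thickening,
and to see that injectivity is enough. Proposition~\ref{prop:kill} is a form of
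the killing lemma \cite[Proposition~5]{KS}, \cite[Proposition~7.3]{HK}. We prove
it by the classical method of flattening with Quot schemes and Fitting ideals
\cite{Raynaud}; see \cite{Rydh} for a recent treatment on stacks. The passage to
endomorphism rings in \S\ref{sec:K} is an elementary case of arguments in
\cite{ES,BKRS}, and Lemma~\ref{lem:glue} is a variant of an argument of Brown
and Gersten \cite{BG} and Voevodsky \cite{Voev}.

\section{Preliminaries on stacks}\label{sec:stacks}

From now on a {\sl stack} is a Noetherian algebraic stack; in particular it is
quasi-compact and quasi-separated. The stabilizers of a stack in $\Stk$ are
nice. If $\sX\in\Stk$ and $\sY\to\sX$ is representable, separated and of finite
type, then $\sY\in\Stk$. A stack has the {\sl resolution property} if each
coherent sheaf on it is a quotient of a vector bundle. For stacks $\sY$ and
$\sU$ over $\sX$ we write $\sY_\sU=\sY\times_\sX\sU$. Products without a
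subscript are taken over $\Z$.

\subsection{Local structure}

A group scheme is {\sl nice} if it is an extension of a finite \'etale group
scheme of invertible order by a finite type group scheme of multiplicative type.
We call a stack {\sl basic} if it has the form $[\Spec(A)/G]$, where $G$ is a
nice group scheme over an affine base that embeds in a general linear group.
These are the nicely fundamental stacks of \cite{AHHR}.

A basic stack lies in $\Stk$, and its quasi-coherent sheaves have no higher
cohomology. It is affine over some $B\mathrm{GL}_r$, so it has the resolution
property \cite{Gross}. A stack that is affine over a basic stack is basic.

\begin{thm}[Alper--Hall--Halpern-Leistner--Rydh]\label{thm:local}
For $\sX\in\Stk$ there is a representable \'etale surjection
$f\colon\sW\to\sX$, with $\sW$ basic, having the following property. If
$\sT\subset\sX$ is a reduced closed substack and $x$ is a generic point of
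$\sT$, then $f$ has a section over an open neighborhood of $x$ in $\sT$. When
the diagonal of $\sX$ is affine, $f$ can be taken affine.
\end{thm}

\begin{proof}
By \cite[Theorem~1.9]{AHHR} there is a representable Nisnevich covering $f$ with
basic source, which is affine if $\sX$ has affine diagonal. By
\cite[Proposition~3.3]{HR-3}, a Nisnevich covering has sections over the members
of a finite partition of $\sX$ into reduced locally closed substacks. The member
containing $x$ contains a neighborhood of $x$ in $\sT$.
\end{proof}

\subsection{Heights of points}

\begin{defn}
The {\sl height} $\hgt_\sX(x)$ of a point $x\in|\sX|$ is the minimum of
$\dim\sO_{U,u}$, taken over all schemes $U$ that are flat and locally of finite
type over $\sX$ and all $u\in U$ above $x$. For a closed subset
$T\subset|\sX|$, we let $\codim(T,\sX)$ be the infimum of the heights of its
points.
\end{defn}

\begin{lem}\label{lem:height}
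Let $\sX$ be a stack and let $x\in|\sX|$.
\begin{enumerate}
\item If $f\colon\sW\to\sX$ is \'etale and $x$ lies in its image, then
$\hgt_\sX(x)$ is the minimum of $\hgt_\sW(w)$ for $w\in f^{-1}(x)$.
\item If $y\ne x$ is a generization of $x$, then $\hgt_\sX(y)<\hgt_\sX(x)$.
\item If $x$ lies in a closed substack $\sZ$, then
$\hgt_\sZ(x)\le\hgt_\sX(x)$. The inequality is strict if $\sZ$ is nowhere dense.
\item If $\sX'$ is a blow-up of $\sX$, or the reduction of one, and
$x'\in|\sX'|$ lies above $x$, then $\hgt_{\sX'}(x')\le\hgt_\sX(x)$.
\item If $\sX\in\Stk$, then $\hgt_\sX(x)\le\Krdim(\sX)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(U,u)$ attain the minimum defining $\hgt_\sX(x)$.

In (1), it is clear that $\hgt_\sX(x)\le\hgt_\sW(w)$. Conversely, let $U'$ be a
smooth atlas of $\sW_U$ and let $u'$ be a generic point of the fiber of
$U'\to U$ at $u$. Then $\dim\sO_{U',u'}=\dim\sO_{U,u}$ by flatness.

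Part (2) holds because generizations lift along $U\to\sX$. For (3), use the pair
$(\sZ_U,u)$; if $\sZ$ is nowhere dense then so is $\sZ_U$, since $U\to\sX$ is
open.

In (4) we may assume by (3) that $\sX'$ is a blow-up. Then $U'=\sX'_U$ is a
blow-up of $U$, and it has a point $u'$ above both $u$ and $x'$. Each
irreducible component of $U'$ maps birationally to a component of $U$, so
$\dim\sO_{U',u'}\le\dim\sO_{U,u}$ by the dimension inequality
\cite[Theorem~15.5]{Mat}.

For (5), recall that a group of multiplicative type is \'etale-locally
diagonalizable. By Theorem~\ref{thm:local}, $x$ is therefore in the image of a
representable \'etale morphism $[\Spec(A)/D]\to\sX$ with $D$ diagonalizable.
This morphism has discrete fibers, so the Krull dimension of its source is at
most that of $\sX$. By (1) we may assume that $\sX=[\Spec(A)/D]$. The Noetherian
ring $A$ is graded by the character group of $D$, and closed substacks of $\sX$
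correspond to homogeneous ideals. A minimal prime over the ideal of
$\overline{\{x\}}$ lies above $x$. So it suffices to show that
\[
\dim A_\fp\le\Krdim(\sX)
\]
whenever $\fp$ is a minimal prime over a homogeneous ideal $\fa$.

We use induction on $\Krdim(\sX)$, which we may assume finite. By passing to the
irreducible components of $\sX$, we may assume that $\sX$ is integral. If
$\fa=0$, then $\dim A_\fp=0$. Otherwise choose a non-zero homogeneous $g\in\fa$.
The closed substack defined by $g$ has smaller Krull dimension than $\sX$, and
$\dim A_\fp\le\dim(A/g)_\fp+1$ by Krull's principal ideal theorem.
\end{proof}

\subsection{Gluing along Nisnevich squares}

Let $\sV\subset\sU$ be an open substack, and let $f\colon\sW\to\sU$ be a
representable \'etale morphism that is an isomorphism over the reduced
complement of $\sV$. The Cartesian square formed by $\sW_\sV$, $\sW$, $\sV$ and
$\sU$ is called a {\sl Nisnevich square}. For $\sX\in\Stk$, let $\Et_\sX$ be the
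$2$-category of representable \'etale morphisms $\sU\to\sX$ with $\sU\in\Stk$.

\begin{defn}\label{defn:V}
Let $\sY\subset\sX$ be a closed substack, $F$ a presheaf of spectra on
$\Et_\sX$, and $n\ge0$. For $\sU\in\Et_\sX$, we denote by $V_n(\sU)$ the
following statement: each element of $\pi_{-n}F(\sU)$ vanishes on
$\sU\setminus B$ for some closed subset $B\subset|\sY_\sU|$ with
$\codim(B,\sY_\sU)\ge n$.
\end{defn}

\begin{lem}\label{lem:glue}
Suppose that $F$ takes Nisnevich squares to homotopy Cartesian squares and that
$F(\sU)\simeq0$ whenever $\sY_\sU$ is empty. Then $V_0(\sU)$ holds for all
$\sU$. If $n\ge1$, if $V_{n-1}(\sU)$ holds for all $\sU$, and if $V_n(\sU)$
holds for all basic $\sU$, then $V_n(\sU)$ holds for all $\sU$.
\end{lem}

\begin{proof}
For $V_0(\sU)$ take $B=|\sY_\sU|$. In the rest of the proof, heights and
codimensions are measured in the preimages of $\sY$.

Let $\alpha\in\pi_{-n}F(\sU)$. Among the open substacks that contain
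$\sU\setminus\sY_\sU$ and on which $\alpha$ vanishes, choose a maximal one
$\sV$, and let $\sT$ be its reduced complement. Suppose that $\sT$ has
codimension less than $n$. By Lemma~\ref{lem:height}(2), it has a generic point
$x$ of height less than $n$.

Choose $f\colon\sW\to\sU$ as in Theorem~\ref{thm:local} and a section $s$ of $f$
over a neighborhood of $x$ in $\sT$. Since $f$ is representable and \'etale, $s$
is an open immersion into $\sW_\sT$. Remove from $\sW$ the points of $\sW_\sT$
outside the image of $s$, and call the resulting open substack $\sW_0$. The
point $w=s(x)$ is the only point of $\sW_0$ above $x$, so it has height less
than $n$ by Lemma~\ref{lem:height}(1). Every open neighborhood
$\sW'\subset\sW_0$ of $w$ forms with $\sV$ a Nisnevich square over
$\sV\cup f(\sW')$. This gives an exact sequence, natural in $\sW'$,
\[
\pi_{1-n}F(\sW'_\sV)\xrightarrow{\ \partial\ }\pi_{-n}F(\sV\cup f(\sW'))
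\to\pi_{-n}F(\sV)\oplus\pi_{-n}F(\sW').
\]

By $V_n(\sW)$ we can choose $\sW'$ so that $\alpha$ vanishes on it. The
restriction of $\alpha$ to $\sV\cup f(\sW')$ is then $\partial\beta$ for some
$\beta$. By $V_{n-1}(\sW'_\sV)$, the class $\beta$ vanishes outside a closed
subset $B\subset|\sW'_\sV|$ of codimension at least $n-1$. A point of
$\overline B\setminus B$ is a proper specialization of a point of $B$, so it has
height at least $n$. Since $w\notin B$, it follows that $w\notin\overline B$.
After replacing $\sW'$ by $\sW'\setminus\overline B$, we have $\beta=0$. So
$\alpha$ vanishes on $\sV\cup f(\sW')$. This open substack contains $x$,
contrary to the maximality of $\sV$.
\end{proof}

\section{$K$-theory of stacks}\label{sec:K}

We write $\Perf(\sX)$ for the dg-category of perfect complexes on $\sX$ and
$K(\sX)$ for its non-connective $K$-theory spectrum \cite{Schl,BGT}. The functor
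$K$ takes exact sequences of dg-categories to fiber sequences and commutes with
filtered colimits.

\subsection{Mayer--Vietoris and the fundamental theorem}

We recall two standard consequences of compact generation.

\begin{prop}\label{prop:formal}
\leavevmode
\begin{enumerate}
\item $K$ takes Nisnevich squares in $\Stk$ to homotopy Cartesian squares.
\item For $\sX\in\Stk$ and $n\ge1$ there is a natural surjection
$K_0(\sX\times\G_m^n)\to K_{-n}(\sX)$, which is zero on the image of
$K_0(\sX\times\A^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sX\in\Stk$. Hall and Rydh have shown that the compact objects of
$D_\qc(\sX)$ are the perfect complexes \cite[Theorem~2.1]{HR-1}, that these
generate $D_\qc(\sX)$, and that each closed subset $T\subset|\sX|$ is the
support of one of them. The last two assertions are \cite[Theorem~A]{HR-2} for
stacks of the first kind in $\Stk$. For the second kind, they are
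\cite[Theorem~C and Proposition~8.4]{HR-2} applied to the affine covering of
Theorem~\ref{thm:local}. By \cite[Lemma~4.10]{HR-2} and the localization theorem
\cite[Theorem~2.1]{Neeman}, the fiber of $K(\sX)\to K(\sX\setminus T)$ is then
the $K$-theory of the perfect complexes supported on $T$. By \'etale descent for
$\Perf$, this category is unchanged by an \'etale base change that is an
isomorphism over $T$. This proves (1).

Apply (1) to the standard open covering of $\P^1_\sX$, and use the decomposition
$K(\P^1_\sX)\simeq K(\sX)^2$ (see \cite[Theorem~3.8]{KR} or
\cite[Theorem~B]{Khan}). As in \cite[\S6]{TT}, one obtains natural exact
sequences
\begin{equation}\label{eqn:Bass}
K_i(\sX[t])\oplus K_i(\sX[t^{-1}])\to K_i(\sX[t^{\pm1}])\to K_{i-1}(\sX)\to0.
\end{equation}
Iterating them gives (2).
\end{proof}

By \eqref{eqn:Bass}, our negative $K$-groups agree with those of the Bass
construction, which are the ones considered in \cite{HK}.

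\begin{lem}\label{lem:Morita}
Let $\sX$ be basic and let $\sY\subset\sX$ be a closed substack. For a vector
bundle $\sE$ on $\sX$, the thick subcategory $\langle\sE|_\sY\rangle$ of
$\Perf(\sY)$ is equivalent, naturally in $\sY$, to the category of perfect
complexes over the ring $\End(\sE|_\sY)$. As $\sE$ varies, these subcategories
form a filtered system with union $\Perf(\sY)$. In particular, $K_0(\sX)$ is
generated by vector bundles.
\end{lem}

\begin{proof}
The first assertion is Morita theory, since $\sE|_\sY$ has no higher
self-extensions. The system is filtered because we can form direct sums. Vector
bundles are compact generators of $D_\qc(\sX)$ \cite[Proposition~8.4]{HR-2}.
Their restrictions are compact generators of $D_\qc(\sY)$, since pushforward
from $\sY$ is conservative. So they generate $\Perf(\sY)$ as a thick subcategory
\cite[Theorem~2.1]{Neeman}. For the last assertion, note that finitely generated
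projective $\End(\sE)$-modules correspond to direct summands of the bundles
$\sE^{\oplus k}$.
\end{proof}

\subsection{Excision for closed substacks}

Let $I$ and $J$ be two-sided ideals of a ring $R$, not necessarily commutative,
such that $I\cap J$ is nilpotent. Then the total homotopy fiber of
\begin{equation}\label{eqn:rings}
\vcenter{\xymatrix@C1pc{
K(R)\ar[r]\ar[d] & K(R/I)\ar[d]\\
K(R/J)\ar[r] & K(R/(I+J))}}
\end{equation}
has no negative homotopy groups. When $I\cap J=0$, this is the classical
excision theorem \cite[Theorem~XII.8.3]{Bass}; for the formulation with spectra,
see the case $n=1$ of \cite[Theorem~A]{LT}. The general case follows because
$K_i(R)\to K_i(R/(I\cap J))$ is bijective for $i\le0$
\cite[Lemma~II.2.2 and Definition~III.4.1]{Weibel-2}.

\begin{prop}\label{prop:excision}
Let $\sY$ and $\sZ$ be closed substacks of $\sX\in\Stk$ such that $\sZ\to\sX$ is
an isomorphism over $\sX\setminus\sY$. Fix $l\ge0$, and for $\sU\in\Et_\sX$ let
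$F(\sU)$ be the total homotopy fiber of
\[
\xymatrix@C1pc{
K(\sU\times\A^l)\ar[r]\ar[d] & K(\sY_\sU\times\A^l)\ar[d]\\
K(\sZ_\sU\times\A^l)\ar[r] & K((\sY\cap\sZ)_\sU\times\A^l).}
\]
Then, for $n\ge0$, each element of $\pi_{-n}F(\sX)$ vanishes outside a closed
subset $B\subset|\sY|$ with $\codim(B,\sY)\ge n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:formal}(1), $F$ takes Nisnevich squares to homotopy
Cartesian squares. If $\sY_\sU$ is empty, then $\sZ_\sU=\sU$ and
$F(\sU)\simeq0$. By Lemma~\ref{lem:glue} and induction on $n$, it suffices to
show that $F(\sU)$ has no negative homotopy groups when $\sU$ is basic.

Let $\sI$ and $\sJ$ be the ideals of the preimages of $\sY$ and $\sZ$ in the
basic stack $\sU\times\A^l$. By hypothesis $\sJ$ is supported on the zero locus
of $\sI$, so $\sI^k\sJ=0$ for some $k$. Given a vector bundle $\sE$ on
$\sU\times\A^l$, put
\[
R=\End(\sE),\qquad I=\Hom(\sE,\sI\sE),\qquad J=\Hom(\sE,\sJ\sE).
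\]
Then $(I\cap J)^{k+1}=0$. Since $\Hom(\sE,-)$ is exact, $R/I$, $R/J$ and
$R/(I+J)$ are the endomorphism rings of the restrictions of $\sE$ to the three
closed substacks. By Lemma~\ref{lem:Morita}, $F(\sU)$ is thus a filtered colimit
of total fibers of squares of the form \eqref{eqn:rings}.
\end{proof}

\section{A splitting theorem for blow-ups}\label{sec:split}

This section uses nothing from \S\ref{sec:stacks} or \S\ref{sec:K} except
notation.

\begin{thm}\label{thm:split}
Let $\sX$ be a stack with the resolution property, let $\sZ\subset\sX$ be a
closed substack, and let $\sX'=\Bl_\sZ(\sX)_\red$. There are a projective
morphism $q\colon\sW\to\sX$ and a closed immersion $\sX'\subset\sW$ over $\sX$
with the following properties.
\begin{enumerate}
\item $|\sW|=|\sX'|\cup q^{-1}|\sZ|$.
\item For every flat morphism of stacks $\sV\to\sX$, the pullback
$K(\sV)\to K(\sW_\sV)$ has a retraction.
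\end{enumerate}
\end{thm}

\begin{proof}
Choose a vector bundle $\sE$ of constant rank $r\ge1$ and a map
$\sigma\colon\sE\to\sO_\sX$ whose image is the ideal of $\sZ$. It embeds
$\Bl_\sZ(\sX)$ in the projective bundle
$\pi\colon\sP=\Proj(\Sym\sE)\to\sX$. Put $T=|\sX'|\cup\pi^{-1}|\sZ|$.

\emph{Step 1.} We construct a bounded complex of vector bundles $C$ on $\sP$
that is acyclic outside $T$ and satisfies $R\pi_*C\simeq\sO_\sX$.

Let $\sH$ be the kernel of $\pi^*\sE\to\sO(1)$, and let
\[
C=\bigl[\Lambda^{r-1}\sH\to\dots\to\sH\to\sO_\sP\bigr]
\]
be the Koszul complex of $\pi^*\sigma|_\sH$, with $\sO_\sP$ in degree $0$. It is
acyclic away from the zero locus of $\pi^*\sigma|_\sH$. Over
$\sX\setminus\sZ$, this zero locus is the section of $\pi$ defined by the
surjection $\sigma$, which lies in the blow-up. Hence $C$ is acyclic outside
$T$.

We have $R\pi_*\sO_\sP\simeq\sO_\sX$, and $R\pi_*\sO(-a)=0$ for $0<a<r$. Since
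$\Lambda^r\sH=0$, the exact sequences
\[
0\to(\Lambda^{j+1}\sH)(-a-1)\to(\pi^*\Lambda^{j+1}\sE)(-a-1)
\to(\Lambda^j\sH)(-a)\to0
\]
show, by descending induction on $j$, that $R\pi_*((\Lambda^j\sH)(-a))=0$ for
$0\le a<j\le r$. Taking $a=0$, we get $R\pi_*C\simeq\sO_\sX$.

\emph{Step 2.} We replace $C$ by a complex on a thickening of $T$. This is a
standard use of the Artin--Rees lemma.

Let $\sJ$ be the ideal of the reduced closed substack of $\sP$ with support $T$,
and let $\delta^j\colon C^j\to C^{j+1}$ be the differential. By ascending
induction on $j$, choose integers $N_j\ge1$ such that the subsheaves
$B^j=\sJ^{N_j}C^j$ satisfy
\begin{equation}\label{eqn:AR}
B^j\cap\ker\delta^j\subset\delta(B^{j-1}).
\end{equation}
To see that this is possible, note that the coherent sheaf
$\ker\delta^j/\delta(B^{j-1})$ is supported on $T$, so it is killed by some
power $\sJ^e$. The Artin--Rees lemma, applied on an affine atlas, gives
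$\sJ^NC^j\cap\ker\delta^j\subset\sJ^e\ker\delta^j$ for large $N$.

The subcomplex of $C$ with terms $B^j+\delta(B^{j-1})$ is acyclic: if
$b+\delta b'$ is a cycle, then so is $b$, and $b\in\delta(B^{j-1})$ by
\eqref{eqn:AR}. The quotient complex $\overline C$ is therefore quasi-isomorphic
to $C$. It is killed by $\sJ^N$, where $N=\max_jN_j$. Let
$\iota\colon\sW\to\sP$ be the closed substack defined by $\sJ^N$, and let
$q=\pi\iota$. Then $\sX'\subset\sW$ and (1) holds. Viewing $\overline C$ as a
complex on $\sW$, we have
\begin{equation}\label{eqn:kernel}
\iota_*\overline C\simeq C,\qquad Rq_*\overline C\simeq\sO_\sX.
\end{equation}

\emph{Step 3.} We construct the retraction. The relations \eqref{eqn:kernel} are
preserved by flat base change, so we may assume that $\sV=\sX$. For
$M\in\Perf(\sW)$, put
\[
\Phi(M)=Rq_*(M\otimes^L_{\sO_\sW}\overline C).
\]
The complex $\overline C$ need not be perfect on $\sW$, but we claim that
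$\iota_*(M\otimes^L\overline C)$ is perfect on $\sP$. This can be checked over
an affine chart of $\sP$. There $M$ belongs to the thick subcategory generated
by $\sO_\sW$, so $\iota_*(M\otimes^L\overline C)$ belongs to the thick
subcategory generated by the perfect complex $C$. This proves the claim.

Pushforward along a projective bundle preserves perfect complexes, so $\Phi$ is
an exact functor $\Perf(\sW)\to\Perf(\sX)$. The projection formula and
\eqref{eqn:kernel} give
$\Phi\circ Lq^*\simeq(-)\otimes^LRq_*\overline C\simeq\mathrm{id}$.
Applying $K$ proves (2).
\end{proof}

\section{The vanishing theorems}\label{sec:vanishing}

We prove the killing lemma in \S\ref{sec:kill} and combine it with
Theorem~\ref{thm:split} and Proposition~\ref{prop:excision} in
\S\ref{sec:integral}. The statements about $KH$ and about $K$-theory with
coefficients are deduced in \S\ref{sec:KH}.

\subsection{Killing by a blow-up}\label{sec:kill}

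\begin{prop}\label{prop:kill}
Let $\sX$ be a non-empty basic stack, let $l\ge0$ and $n\ge1$, and let
$\xi\in K_{-n}(\sX\times\A^l)$. There is a closed substack $\sZ\subset\sX$ with
$|\sZ|\ne|\sX|$ such that $\xi$ vanishes on $\Bl_\sZ(\sX)_\red\times\A^l$.
\end{prop}

\begin{proof}
Put $N=l+n$ and $S=\A^l\times\G_m^n\subset\A^N\subset\P^N$. By
Proposition~\ref{prop:formal}(2) and Lemma~\ref{lem:Morita}, $\xi$ is the image
of $[\sE_1]-[\sE_2]$ for two vector bundles $\sE_i$ on $\sX\times S$. It is
enough to find $\sZ$ such that, for $\sX'=\Bl_\sZ(\sX)_\red$, the pullbacks of
the $\sE_i$ to $\sX'\times S$ extend to perfect complexes on $\P^N_{\sX'}$.

\emph{Step 1.} We choose the center. Extend $\sE_i$ to a coherent sheaf $\sF_i$
on $\P^N_\sX$ \cite[Corollaire~15.5]{LM}. By generic flatness, there is an
irreducible open substack $\sU\subset\sX_\red$ such that the restrictions of the
$\sF_i$ to $\P^N_\sU$ are flat over $\sU$. Let $h_i$ be their Hilbert
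polynomials.

Let $\sQ_i\to\sX$ be the relative Quot scheme of flat quotients of $\sF_i$ with
Hilbert polynomial $h_i$. By Grothendieck's theorem \cite[\S3]{FGA}, applied on
an affine atlas of $\sX$, it is proper over $\sX$, and the determinant of the
direct image of a high twist of the universal quotient is relatively very ample.
Hence $\sQ=\sQ_1\times_\sX\sQ_2$ is a closed substack of
$\P(\sM)=\Proj(\Sym\sM)$ for some coherent sheaf $\sM$ on $\sX$.

Write $j\colon\sU\to\sX$ for the immersion. The flat sheaves
$\sF_i|_{\P^N_\sU}$ define an $\sX$-morphism $\sU\to\sQ$, and hence a line
bundle quotient $j^*\sM\to\sL$. Let $\sN$ be the image of $\sM\to j_*\sL$. Then
$j^*\sN=\sL$, so the Fitting ideal $\Fitt_1(\sN)$ is the unit ideal at the
points of $\sU$. Let $\sZ$ be defined by the product of $\Fitt_1(\sN)$ and an
ideal with zero set $|\sX|\setminus|\sU|$. Then $|\sZ|=|\sX|\setminus|\sU|$. The
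reduced stack $\sX'$ contains $\sU$ as a dense open substack, and the pullback
$\sN'$ of $\sN$ to $\sX'$ has invertible first Fitting ideal.

\emph{Step 2.} We extend $\sU\to\sQ$ to $\sX'$. Let $\sL'$ be the quotient of
$\sN'$ by the subsheaf of sections that vanish on $\sU$. We claim that $\sL'$ is
a line bundle. Locally on an atlas, present $\sN'$ with generators
$e_1,\dots,e_g$. After localizing further and renumbering, the ideal of
$(g-1)$-minors of the relation matrix is generated by one minor $\Delta$, formed
from the coefficients of $e_2,\dots,e_g$. Cramer's rule gives relations
$\Delta e_k=c_k\Delta e_1$ for suitable functions $c_k$. As $\Delta$ is a unit
over $\sU$, the sheaf $\sL'$ is generated by $e_1$. The annihilator of $e_1$
vanishes over the dense open substack $\sU$, so it is zero. This proves the
claim.

The quotient $\sL'$ of the pullback of $\sM$ defines a morphism
$\sX'\to\P(\sM)$. It factors through $\sQ$, because $\sX'$ is reduced and $\sU$
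is dense.

\emph{Step 3.} The morphism $\sX'\to\sQ$ provides quotients $\sF_i'$ of the
pullbacks of the $\sF_i$ to $\P^N_{\sX'}$. They are flat over $\sX'$, and the
quotient maps are isomorphisms over $\sU$. On the reduced stack $\sX'\times S$,
the kernel of each quotient map is a subsheaf of a vector bundle that vanishes
on a dense open substack, so it is zero. Thus $\sF'_i$ extends the pullback of
$\sE_i$.

Finally, $\sF'_i$ is perfect. Indeed, the $N$-th syzygy in a local free
resolution of $\sF'_i$ is flat over $\sX'$, and it is locally free on each
fiber, since the fibers are regular of dimension $N$. It is therefore locally
free.
\end{proof}

\subsection{Vanishing of negative $K$-theory}\label{sec:integral}

\begin{thm}\label{thm:codim}
Let $\sX\in\Stk$, let $l,n\ge0$, and let $\xi\in K_{-n}(\sX\times\A^l)$. There
is a closed subset $B\subset|\sX|$ with $\codim(B,\sX)\ge n$ such that $\xi$
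vanishes on $(\sX\setminus B)\times\A^l$.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=0$ take $B=|\sX|$. Let $n\ge1$, and assume the
theorem for $n-1$ and all stacks in $\Stk$.

\emph{Step 1.} We make two reductions. By Lemma~\ref{lem:glue}, applied with
$\sY=\sX$ and $F=K(-\times\A^l)$, we may assume that $\sX$ is basic. Closed
substacks of $\sX$ are then basic too. By Noetherian induction, we may assume
that $\sX$ is non-empty and that the theorem holds, for this $n$, on every
closed substack whose underlying set is not all of $|\sX|$.

\emph{Step 2.} We construct a closed covering. Choose $\sZ$ for $\xi$ as in
Proposition~\ref{prop:kill}, let $p\colon\sX'=\Bl_\sZ(\sX)_\red\to\sX$ be the
projection, and let $q\colon\sW\to\sX$ be given by Theorem~\ref{thm:split}. The
ideal $\sI$ of $\sZ$ becomes nilpotent on $\sW\setminus\sX'$. Choose $k\ge1$
such that $\sI^k$ becomes zero there, let $\sZ_1\subset\sX$ be defined by
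$\sI^k$, and put
\[
\sW_1=q^{-1}(\sZ_1),\qquad\sD=\sX'\cap\sW_1=p^{-1}(\sZ_1).
\]
Then $\sW_1\to\sW$ is an isomorphism outside $\sX'$, and $\sD$ is nowhere dense
in $\sX'$.

\emph{Step 3.} We discard closed subsets of codimension at least $n$. For a
stack $\sY$ over $\sX$, put
\[
L(\sY)=\hocolim_\sV K(\sY_\sV\times\A^l),
\]
where $\sV$ runs over the open substacks of $\sX$ whose complement has
codimension at least $n$. The colimit is filtered, and we must show that $\xi$
is zero in $\pi_{-n}L(\sX)$. Let $F$ be the total homotopy fiber of the square
\begin{equation}\label{eqn:square}
\vcenter{\xymatrix@C1pc{
L(\sW)\ar[r]\ar[d] & L(\sX')\ar[d]\\
L(\sW_1)\ar[r] & L(\sD).}}
\end{equation}
We claim that
\begin{equation}\label{eqn:two}
\pi_{-n}F=0\qquad\text{and}\qquad\pi_{1-n}L(\sD)=0.
\end{equation}

An element of either group is represented over some $\sV$, and the
representative vanishes outside a closed subset $B'\subset|\sX'_\sV|$ with
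$\codim(B',\sX'_\sV)\ge n$. For the first group, this is
Proposition~\ref{prop:excision} applied to the closed substacks $\sX'_\sV$ and
$(\sW_1)_\sV$ of $\sW_\sV$. For the second, the theorem for $n-1$ gives a subset
of codimension at least $n-1$ in $\sD_\sV$, and this has codimension at least
$n$ in $\sX'_\sV$ by Lemma~\ref{lem:height}(3). Now $p(B')$ is closed in $\sV$,
and it has codimension at least $n$ by Lemma~\ref{lem:height}(4). So
$\sV\setminus p(B')$ occurs in the colimit, and the representative vanishes over
it. This proves \eqref{eqn:two}.

\emph{Step 4.} Consider the maps
\[
\pi_{-n}L(\sX)\to\pi_{-n}L(\sW)\to\pi_{-n}L(\sX')\oplus\pi_{-n}L(\sW_1).
\]
The first is injective by Theorem~\ref{thm:split}(2), applied to the flat
morphisms $\sV\times\A^l\to\sX$. The second factors through $\pi_{-n}$ of the
homotopy pullback of $L(\sX')\to L(\sD)\leftarrow L(\sW_1)$, and both factors
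are injective by \eqref{eqn:two}.

The image of $\xi$ in $\pi_{-n}L(\sX')$ is zero by the choice of $\sZ$. Its
image in $\pi_{-n}L(\sZ_1)$ is zero by Step~1, since $|\sZ_1|\ne|\sX|$. As
$\sW_1\to\sX$ factors through $\sZ_1$, its image in $\pi_{-n}L(\sW_1)$ is zero
as well. Hence $\xi$ is zero in $\pi_{-n}L(\sX)$.
\end{proof}

\begin{cor}\label{cor:K}
Let $\sX\in\Stk$ with $\Krdim(\sX)\le d$. Then $K_i(\sX\times\A^l)=0$ for all
$i<-d$ and $l\ge0$.
\end{cor}

\begin{proof}
We may assume that $\sX$ is non-empty, so that $d\ge0$. By
Lemma~\ref{lem:height}(5), a closed subset of codimension at least $-i$ is
empty. Now apply Theorem~\ref{thm:codim} with $n=-i$.
\end{proof}

\subsection{Homotopy $K$-theory and $K$-theory with coefficients}\label{sec:KH}

By definition, $KH(\sX)$ is the homotopy colimit of the simplicial spectrum
$K(\sX\times\Delta^\bullet)$, where $\Delta^l\cong\A^l$ is the algebraic
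simplex. The spectrum $K(\sX,\Z/n)$ is the cofiber of multiplication by $n$ on
$K(\sX)$, and $K(\sX)[1/n]$ is its mapping telescope.

\begin{cor}\label{cor:KH}
Let $\sX\in\Stk$ with $\Krdim(\sX)\le d$, and let $n\in\Z$. Then the groups
$KH_i(\sX)$, $K_i(\sX)[1/n]$ and $K_i(\sX,\Z/n)$ are zero for $i<-d$.
\end{cor}

\begin{proof}
Each of the three spectra is a homotopy colimit of spectra that have no homotopy
below degree $-d$, by Corollary~\ref{cor:K}. This property is preserved by
homotopy colimits.
\end{proof}

\begin{rem}\label{rem:bldim}
The bound in \cite[Theorem~1.1]{HK} is the blow-up dimension $\bldim(\sX)$. This
is the supremum of the lengths $e$ of sequences of non-empty stacks
$\sX=\sX_0,\sX_1,\dots,\sX_e$ in which each term is a nowhere dense closed
substack of an iterated blow-up of the preceding one. A chain
$T_0\supsetneq\dots\supsetneq T_e$ of irreducible closed subsets of $|\sX|$
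gives the sequence $\sX,T_1,\dots,T_e$, with trivial blow-ups. So
$\Krdim(\sX)\le\bldim(\sX)$, and Corollary~\ref{cor:KH} applies with
$d=\bldim(\sX)$.

For $\sX\in\Stk$ the two dimensions are in fact equal. By
Lemma~\ref{lem:height}(3) and (4), a point of $\sX_e$ maps to a point of $\sX$
of height at least $e$, and then $e\le\Krdim(\sX)$ by
Lemma~\ref{lem:height}(5).
\end{rem}

\end{document}
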